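\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pm}{\mathring{\mathcal{P}}_m}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Sharp Sobolev trace inequalities in the unit ball\\ under moment constraints of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the optimal leading constant in the second order Sobolev trace inequality in $\Bn$, under vanishing moments up to order $m$, is attained for every $m$ and every $n\geq3$. This removes the $\ve$ from an inequality of Chen, Wei and Wu, which had been done only for $m\leq3$. In the fourth order inequality we attain the optimal leading constant for every $m$ and every $n\geq5$ with a subcritical Lebesgue remainder, and with the original $H^1$ remainder if $n\geq7$ or $m\leq3$. Both results come from a sharp fractional Sobolev inequality on the sphere under general moment constraints, whose proof needs no knowledge of the optimal cubature formulas. Examples with polynomial constraints show that, in this generality, the Lebesgue exponent and the threshold $n\geq7$ are best possible.
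\end{abstract}

\tableofcontents

\section{Introduction}

Moment constraints on the boundary volume element lower the leading constant in Sobolev trace inequalities. The lowered constant is at first only an infimum. Our aim is to show that it is attained, whatever the order of the constraints.

We begin with the earlier results. Let $\mathcal P_m$ be the space of restrictions to $\Sp^{n-1}=\partial\Bn$ of polynomials of degree at most $m$, and let $\Pm$ be the subspace with zero mean. We write $\mathrm d\mu$ for surface measure, $\|\cdot\|_\ell$ for the $L^\ell$ norm on the sphere, and $f$ for the trace of a function $u$ on $\Bn$. Put
$$c(n)=\frac{2}{(n-2)|\Sp^{n-1}|^{\frac1{n-1}}},\qquad \alpha(n)=\frac{4}{n(n-2)(n-4)|\Sp^{n-1}|^{\frac3{n-1}}},\qquad b_n=\frac{n(n-4)}2 .$$
The unconstrained sharp inequalities are proved in \cite{Escobar,Beckner} and \cite{AC}.

\begin{theorem}[Escobar, Beckner; Ache--Chang]
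If $n\geq3$, $q=\frac{2(n-1)}{n-2}$ and $u\in H^1(\Bn)$, then
$$\|f\|_q^2\leq c(n)\Big(\int_{\Bn}|\nabla u|^2\ud x+\frac{n-2}2\|f\|_2^2\Big).$$
If $n\geq5$, $q=\frac{2(n-1)}{n-4}$ and $u\in H^2(\Bn)$ satisfies
\begin{equation}\label{robin}
\frac{\partial u}{\partial r}=-\frac{n-4}{2}f\qquad\text{on }\Sp^{n-1},
\end{equation}
then $\|f\|_q^2\leq\alpha(n)\mathcal E(u)$, where
$$\mathcal E(u)=\int_{\Bn}(\Delta u)^2\ud x+\int_{\Sp^{n-1}}\big(2|\nabla f|^2+b_nf^2\big)\ud\mu .$$
\end{theorem}

Aubin \cite{Aubin} discovered that vanishing first moments improve the Sobolev constant on the sphere. Chang--Hang \cite{CH} and Hang--Wang \cite{HW} treated higher moments. In the Sobolev case the constraint is
\begin{equation}\label{moments}
\int_{\Sp^{n-1}}p\,|f|^q\ud\mu=0\qquad\text{for all }p\in\Pm,
\end{equation}
and the gain is measured by an extremal problem for cubature formulas: for $0<\theta<1$,
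$$\Theta(m,\theta,n-1)=\inf\Big\{\sum_i\nu_i^\theta;\ \nu_i\geq0,\ \sum_i\nu_i=1,\ z_i\in\Sp^{n-1},\ \sum_i\nu_ip(z_i)=0\ \ \forall\,p\in\Pm\Big\}.$$
For $m=1,2,3$ it equals $N^{1-\theta}$ with $N=2,\ n+1,\ 2n$ respectively \cite{HW,Putterman}. For general $m$, neither its value nor the minimizing measures are known. Chen, Wei and Wu \cite[Theorems 6, 7 and Propositions 1, 2]{CWW} obtained the trace versions.

\begin{theorem}[Chen--Wei--Wu]\label{thm:CWW}
Let $m\in\N$ and $\ve>0$. If $n\geq3$, $q=\frac{2(n-1)}{n-2}$ and \eqref{moments} holds, then
\begin{equation}\label{CWW2}
\|f\|_q^2\leq\Big(\frac{c(n)}{\Theta(m,\frac{n-2}{n-1},n-1)}+\ve\Big)\int_{\Bn}|\nabla u|^2\ud x+C_\ve\|f\|_2^2 .
\end{equation}
If $n\geq5$, $q=\frac{2(n-1)}{n-4}$ and \eqref{robin}, \eqref{moments} hold, then
\begin{equation}\label{CWW4}
\|f\|_q^2\leq\Big(\frac{\alpha(n)}{\Theta(m,\frac{n-4}{n-1},n-1)}+\ve\Big)\int_{\Bn}(\Delta u)^2\ud x+C_\ve\int_{\Sp^{n-1}}\big(|\nabla f|^2+b_nf^2\big)\ud\mu .
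\end{equation}
Both inequalities fail for $\ve<0$.
\end{theorem}

The case $\ve=0$ has recently been studied for small $m$. For the Sobolev inequality in $H^1$ of the sphere, it was established by Frank--Jin--Wang--Xiong \cite{FJWX} for $m=1$ and by Zhou--Zou \cite{ZZ} for $m\leq3$. Wei--Yan--Ye \cite{WYY} found both optimal constants for $m=1$. In the ball, Yimei Li proved \eqref{CWW2} with $\ve=0$, first for $m=1$ with the optimal second constant \cite{Li1}, and then for $m\leq3$ together with $W^{1,p}$ versions \cite{Li2}. The proofs in \cite{ZZ,Li2} use a nonnegative polynomial that bounds every weight of a cubature formula by $1/N$ and is exact on the optimal configuration. This tool is tied to tight spherical designs and is not available for general $m$. We know of no earlier result on \eqref{CWW4} with $\ve=0$.

Our first theorem settles the second order case.

\begin{theorem}\label{thm:two}
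Let $n\geq3$, $m\in\N$ and $q=\frac{2(n-1)}{n-2}$. There is $C=C(n,m)$ such that every $u\in H^1(\Bn)$ whose trace satisfies \eqref{moments} obeys
$$\|f\|_q^2\leq\frac{c(n)}{\Theta(m,\frac{n-2}{n-1},n-1)}\int_{\Bn}|\nabla u|^2\ud x+C\|f\|_2^2 .$$
\end{theorem}

We turn to order four. Call a finitely supported minimizer for $\Theta$ \emph{nondegenerate} if no nonzero element of $\mathcal P_m$ vanishes, together with its tangential gradient, on its whole support.

\begin{theorem}\label{thm:four}
Let $n\geq5$, $m\in\N$, $q=\frac{2(n-1)}{n-4}$, and let $u\in H^2(\Bn)$ satisfy \eqref{robin} and \eqref{moments}.
\begin{enumerate}
\item[(i)] With $\ell=\frac{n-1}{n+1}\,q$ and $C=C(n,m)$,
\begin{equation}\label{four}
\|f\|_q^2\leq\frac{\alpha(n)}{\Theta(m,\frac{n-4}{n-1},n-1)}\,\mathcal E(u)+C\|f\|_\ell^2 .
\end{equation}
If $m\leq3$, this holds with $\ell=2$.
\item[(ii)] Inequality \eqref{CWW4} holds with $\ve=0$ if $n\geq7$, or if $m\leq3$, or if all minimizers for $\Theta(m,\frac{n-4}{n-1},n-1)$ are nondegenerate.
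\end{enumerate}
\end{theorem}

Both theorems follow from one inequality on $\Sp^d$, $d=n-1$. For $0<s<d/2$ put
$$q=\frac{2d}{d-2s},\qquad\theta=\frac2q,\qquad\ell_*=\frac{d}{d+2}\,q,\qquad S=\frac{\Gamma(\frac d2+s)}{\Gamma(\frac d2-s)}|\Sp^d|^{\frac{2s}d}.$$
Let $P_{2s}$ be the fractional GJMS operator, which multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac d2+s)/\Gamma(k+\frac d2-s)$. We call a finite dimensional space $\V\subset C^2(\Sp^d)$ \emph{admissible} if each of its nonzero elements changes sign. The space $\Pm$ is an example. Define $\Theta_\V$ as the infimum of $\sum_i\nu_i^\theta$ over finitely supported probability measures $\sum_i\nu_i\delta_{z_i}$ that annihilate $\V$.

\begin{theorem}\label{thm:sphere}
Let $d\geq2$, $0<s<d/2$, and let $\V$ be admissible. With $\ell=\ell_*$, there is $B=B(d,s,\V)$ such that
\begin{equation}\label{sphere}
S\,\Theta_\V\|f\|_q^2\leq\int_{\Sp^d}fP_{2s}f\ud\mu+B\|f\|_{\ell}^2
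\end{equation}
for every $f\in H^s(\Sp^d)$ with
\begin{equation}\label{Vmoments}
\int_{\Sp^d}\psi\,|f|^q\ud\mu=0\qquad\text{for all }\psi\in\V .
\end{equation}
\end{theorem}

For $s=1$ this is the Hang--Wang inequality with $\ve=0$, for all $m$, with a remainder in $L^{2d^2/(d^2-4)}$. By the H\"older and Young inequalities it implies the bound $C_\ve=O(\ve^{-2/(d-2)})$, which is the $H^1$ case of \cite[Theorem 1.6]{ZZ}.

Neither the constant nor the exponent in Theorem \ref{thm:sphere} can be improved.

\begin{proposition}\label{prop:lead}
For every admissible $\V$ and $1\leq\ell<q$, inequality \eqref{sphere} fails for every $B$ if $S\Theta_\V$ is replaced by a larger number.
\end{proposition}

\begin{proposition}\label{prop:example}
Let $d\geq3$, $0<s<d/2$ and $1\leq\ell<\ell_*$. There is an admissible $\V$, spanned by three polynomials, for which \eqref{sphere} fails for every $B$. If $s=\frac32$ and $d\in\{4,5\}$, there is such a $\V$ for which \eqref{sphere} fails with $\|f\|_{H^1}$ in place of $\|f\|_\ell$.
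\end{proposition}

\begin{remark}
We do not decide whether \eqref{CWW4} holds with $\ve=0$ when $n\in\{5,6\}$, $m\geq4$ and some minimizer is degenerate. For $n\geq7$ our proof works with any admissible space in place of $\Pm$, while by Proposition \ref{prop:example} that general statement is false for $n=5,6$. A positive answer in the remaining case must therefore use special properties of $\Pm$. We also do not determine the best lower order constants.
\end{remark}

\begin{remark}
The third inequality of \cite{CWW}, the exponential one in $\mathbb B^4$, needs no new argument. It holds with $\ve=0$ for all $m$ by \cite[Theorem 1.4]{ZZ}, because $P_3\geq(-\Delta)^{3/2}$ on $\Sp^3$. For $m=1$ the additive constant is zero \cite{GLWY}.
\end{remark}

The proof of Theorem \ref{thm:sphere} has three steps. \emph{Step 1.} We cut $f$ into pieces of small diameter, by a partition of unity that depends on $f$. \emph{Step 2.} We replace each piece of $|f|^q\,\mathrm d\mu$ by one atom. This gives an approximate cubature formula, whose error $\eta$ is controlled by the variances of the pieces. It can be made exact at the cost $C|\eta|^\theta$. \emph{Step 3.} Outside the bubbles, this cost has the same homogeneity as the remainder in the Bianchi--Egnell inequality and carries a small factor, so it is absorbed. The bubbles themselves contribute the $L^{\ell_*}$ norm.

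Variances and stability estimates were brought to this problem in \cite{FJWX,ZZ,Li2}. Partitions of unity and approximate moment conditions were used for general $m$ in \cite[Theorem 1.6]{ZZ}. The new points are the absorption in Step 3 and the choice of the partition in Lemma \ref{lem:partition}. Together they avoid any description of the minimizers, of their number of atoms, or of their smallest weight.

Section \ref{sec:bubbles} collects estimates for bubbles and for approximate cubature formulas. Theorem \ref{thm:sphere} is proved in Section \ref{sec:sphere}, and Theorems \ref{thm:two} and \ref{thm:four} in Section \ref{sec:ball}. Section \ref{sec:sharp} contains the test functions for Propositions \ref{prop:lead} and \ref{prop:example}.

\section{Bubbles and cubature formulas}\label{sec:bubbles}

Fix $d\geq2$ and $0<s<d/2$. Write $P=P_{2s}$ and $\|f\|^2=\int fPf\ud\mu$, so that $\|\cdot\|$ is equivalent to the $H^s$ norm. Distances on $\Sp^d$ are Euclidean, and $B_\rho(y)=\{x\in\Sp^d;\ |x-y|<\rho\}$. Constants may always depend on $d$, $s$ and $\V$. The embeddings of $H^s$ into $H^{s-1}$ and into $L^\ell$, $1\leq\ell<q$, are compact. Hence, for every $\delta>0$,
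\begin{equation}\label{ehrling}
\|w\|_{H^{s-1}}+\|w\|_\ell\leq\delta\|w\|+C_{\delta,\ell}\|w\|_1 .
\end{equation}

\subsection{Bubbles}

The sharp Sobolev inequality \cite{Lieb,Beckner} is $S\|f\|_q^2\leq\|f\|^2$. Its extremals are the multiples of
$$\phi_{t,y}(x)=|\Sp^d|^{-1/q}\Big(\frac{2t}{1+t^2-(1-t^2)\,x\cdot y}\Big)^{d/q},\qquad0<t\leq1,\quad y\in\Sp^d .$$
The bubble $\phi=\phi_{t,y}$ satisfies $\|\phi\|_q=1$ and $P\phi=S\phi^{q-1}$. We use the stability theorem of Chen--Frank--Weth \cite[Theorem 1]{CFW}, due to Bianchi--Egnell \cite{BE} for $s=1$. After stereographic projection, it says that there is $c_0=c_0(d,s)>0$ with
\begin{equation}\label{BE}
\|g\|^2-S\|g\|_q^2\geq c_0\inf_{a\in\R,\,t,\,y}\|g-a\phi_{t,y}\|^2\qquad\text{for all }g\in H^s(\Sp^d).
\end{equation}

We have $\phi\asymp\big(t/(t^2+|x-y|^2)\big)^{d/q}$ and $2d/q=d-2s$. Integration in polar coordinates gives
\begin{gather}
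\|\phi\|_1\asymp t^{d/q},\qquad \|\phi\|_1\leq C\rho^{-2s}\int_{B_\rho(y)}\phi\ud\mu\quad\text{if }t\leq\rho\leq1,\label{L1}\\
\|\phi\|_\ell\geq c\,t^{d(\frac1\ell-\frac1q)}\quad(1\leq\ell<q),\qquad\|\phi\|_{q/2}\asymp t^{d/q}\big(\log\tfrac2t\big)^{2/q},\label{Ll}\\
M(t):=\int_{\Sp^d}|x-y|^2\phi^q\ud\mu\asymp\begin{cases}t^2,&d\geq3,\\ t^2\log\frac2t,&d=2.\end{cases}\label{M}
\end{gather}
The first bound in \eqref{Ll} is two-sided when $\ell>q/2$. Outside $B_{\sigma/2}(y)$, each derivative of $\phi$ is $O(t^{d/q})$ with a constant depending on $\sigma$. Multiplying by a cut-off function, we obtain $\tilde\phi\in C^\infty(\Sp^d)$ with
\begin{equation}\label{tail}
\tilde\phi=\phi\ \text{ outside }B_\sigma(y),\qquad\|\tilde\phi\|\leq C_\sigma\|\phi\|_1 .
\end{equation}

\begin{lemma}\label{lem:dec}
Every $g\in H^s(\Sp^d)$ can be written as $g=a\phi_{t,y}+w$, where $|a|\leq\|g\|_q$,
\begin{equation}\label{dec1}
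S\|g\|_q^2+c_0\|w\|^2\leq\|g\|^2,
\end{equation}
and, for all $1\leq\ell<q$ and $\delta>0$,
\begin{equation}\label{dec2}
\|a\phi_{t,y}\|_\ell+\|w\|_\ell\leq\delta\|w\|+C_{\delta,\ell}\|g\|_\ell .
\end{equation}
\end{lemma}

\begin{proof}
The multiple of $\phi=\phi_{t,y}$ nearest to $g$ is $a\phi$ with $a=\int g\phi^{q-1}\ud\mu$, and its squared distance from $g$ is $\|g\|^2-Sa^2$. The number $a$ is continuous in $(t,y)$ and tends to $0$ uniformly as $t\to0$. So we may choose $(t,y)$ to maximize $|a|$. Then \eqref{dec1} is \eqref{BE}, and $|a|\leq\|g\|_q$ by H\"older's inequality.

Let $0<\rho\leq1$. If $t\geq\rho$, then $\phi\leq C_\rho$, so $\|a\phi\|_1\leq C_\rho\|g\|_1$. If $t<\rho$, then \eqref{L1} and H\"older's inequality give
$$\|a\phi\|_1\leq C\rho^{-2s}\int_{B_\rho(y)}(|g|+|w|)\ud\mu\leq C\rho^{-2s}\|g\|_1+C\rho^{d/q}\|w\|_q,$$
since $d-\frac dq-2s=\frac dq$. Taking $\rho$ small and using $\|w\|_1\leq\|g\|_1+\|a\phi\|_1$, we get \eqref{dec2} for $\ell=1$. For $\ell>1$, the left side of \eqref{dec2} is at most $\|g\|_\ell+2\|w\|_\ell$. Apply \eqref{ehrling} and then the case $\ell=1$.
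\end{proof}

\subsection{Approximate cubature formulas}

Let $\V$ be admissible, and let the components of $\Psi:\Sp^d\to\R^L$ be a basis of $\V$. No closed half-space through the origin contains $\Psi(\Sp^d)$, so the origin is interior to its convex hull. Each of the vectors $\pm e_1,\dots,\pm e_L$ is therefore a finite nonnegative combination of values of $\Psi$. This gives distinct points $\xi_1,\dots,\xi_I\in\Sp^d$ and continuous, piecewise linear functions $\lambda_l:\R^L\to[0,\infty)$ such that
\begin{equation}\label{correct}
\sum_{l=1}^I\lambda_l(\eta)\Psi(\xi_l)=-\eta,\qquad\lambda_l(\eta)\leq C|\eta|.
\end{equation}

For $\beta\geq\theta$, we say that $(H_\beta)$ holds if there is $K$ such that all finite families of points $z_i\in\Sp^d$ and weights $\nu_i\geq0$ with $\sum_i\nu_i=1$ satisfy
\begin{equation}\tag{$H_\beta$}
\sum_i\nu_i^\theta\geq\Theta_\V-K|\eta|^\beta,\qquad\text{where }\eta=\sum_i\nu_i\Psi(z_i).
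\end{equation}
Points may be repeated, since merging two atoms does not increase $\sum_i\nu_i^\theta$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] $(H_\theta)$ holds for every admissible $\V$.
\item[(b)] $(H_1)$ holds for $\V=\Pm$ if all minimizers are nondegenerate.
\item[(c)] $(H_2)$ holds for $\V=\Pm$ if $m\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\sum_i\nu_i\delta_{z_i}+\sum_l\lambda_l(\eta)\delta_{\xi_l}$ annihilates $\V$ and has mass at least one. After normalizing it, we get $\Theta_\V\leq\sum_i\nu_i^\theta+C|\eta|^\theta$.

(b) Otherwise there are families with $\sum_i(\nu_i^k)^\theta<\Theta_\V-k|\eta_k|$, and then $\eta_k\to0$. With the points and $\eta_k$ fixed, the weights range over a polytope. The concave function $\sum_i\nu_i^\theta$ is least at a vertex, where at most $L+1$ weights are nonzero. So we may assume that $1\leq i\leq L+1$ and that the weights and points converge. The limit is a minimizer. Let $1,\dots,N$ be the indices with positive limiting weight, and put $\sigma_k=\sum_{i>N}\nu_i^k\to0$.

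Nondegeneracy says exactly that the map
$$(\nu_i,z_i)_{i\leq N}\mapsto\Big(\sum_{i\leq N}\nu_i,\ \sum_{i\leq N}\nu_i\Psi(z_i)\Big)$$
is a submersion at the limit. Hence $(\nu_i^k,z_i^k)_{i\leq N}$ lies within $C(|\eta_k|+\sigma_k)$ of a preimage of $(1,0)$. It follows that
$$\Theta_\V\leq\sum_{i\leq N}(\nu_i^k)^\theta+C(|\eta_k|+\sigma_k)<\Theta_\V-(k-C)|\eta_k|-(\sigma_k^\theta-C\sigma_k),$$
which is impossible for large $k$.

(c) This is a variant of \cite[Proposition 4.2]{Li2}, and uses the same polynomials as \cite{ZZ}. Let $n=d+1$. For $m=1,2,3$, let $H(\tau)$ be respectively
$$\frac{1+\tau}2,\qquad\frac{(1+n\tau)^2}{(n+1)^2},\qquad\frac{\tau^2(1+\tau)}2 .$$
Then $H\geq0$ on $[-1,1]$, $H(1)=1$, and $x\mapsto H(z\cdot x)$ has mean $1/N$ with $N=2,\ n+1,\ 2n$. Thus
$$\nu_i\leq\sum_j\nu_jH(z_i\cdot z_j)\leq b:=\frac1N+C|\eta| .$$
If $|\eta|$ is small, the weight vector is majorized by $(b,\dots,b,1-(N-1)b,0,\dots)$, where $b$ occurs $N-1$ times. Concavity and Taylor's formula give
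$$\sum_i\nu_i^\theta\geq(N-1)b^\theta+\big(1-(N-1)b\big)^\theta\geq N^{1-\theta}-C|\eta|^2,$$
and $N^{1-\theta}=\Theta_\V$. If $|\eta|$ is not small, it suffices to enlarge $K$.
\end{proof}

Applying (a) to normalized truncations shows that countably supported measures give the same infimum as finitely supported ones. In particular, $\Theta_\V=\Theta(m,\theta,d)$ for $\V=\Pm$, with either convention.

\section{Sharp Sobolev inequality on the sphere under constraints}\label{sec:sphere}

\subsection{A partition of unity adapted to the function}

A partition with $\sum_j\chi_j^2=1$ preserves the energy up to lower order terms, but it loses $L^q$ mass where the supports overlap. The next lemma places the overlaps so that both losses are a small fraction of the stability remainder.

\begin{lemma}\label{lem:partition}
For each $0<\rho<1$ there is $J\in\N$ with the following property. Given $\kappa>0$, there is $C=C(\rho,\kappa)$ such that every nonzero $f\in H^s(\Sp^d)$ admits nonnegative $\chi_1,\dots,\chi_J\in C^\infty(\Sp^d)$, with $\sum_j\chi_j^2=1$ and supports of diameter at most $\rho$, for which
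\begin{align}
\sum_j\|\chi_jf\|^2&\leq\|f\|^2+\kappa W^2+C\|f\|_1^2,\label{part1}\\
\Big(\int_{\Sp^d}\Big(1-\sum_j\chi_j^q\Big)|f|^q\ud\mu\Big)^\theta&\leq\kappa W^2+C\|f\|_1^2 .\label{part2}
\end{align}
Here $\chi_jf=a_j\phi_j+w_j$ is the decomposition of Lemma \ref{lem:dec}, and $W^2=\sum_j\|w_j\|^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A model partition.} Let $\Omega_1,\dots,\Omega_J$ be the closed Voronoi cells of a finite set so dense that each cell has diameter at most $\rho/2$. The union $Z$ of their boundaries is a closed null set. Let $Z_\sigma$ be its open $\sigma$-neighborhood, and put $\omega=|Z_{3\sigma}|/|\Sp^d|$. Since $\omega\to0$ as $\sigma\to0$, we can fix $0<\sigma<\rho/4$ with
\begin{equation}\label{sigma}
J\omega<\tfrac12,\qquad 18J\,S^{-1}(2\omega)^\theta\leq\kappa .
\end{equation}
Take smooth functions $\psi_j\geq0$, equal to $1$ on $\Omega_j$ and supported in its open $\sigma$-neighborhood, and put $\chi_j=\psi_j(\sum_i\psi_i^2)^{-1/2}$. Near each point outside $Z_\sigma$, one of the $\chi_j$ equals $1$ and the others vanish. Take also $\zeta\in C^\infty(\Sp^d)$ with $0\leq\zeta\leq1$, equal to $1$ on $Z_\sigma$ and supported in $Z_{2\sigma}$.

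The operator $P$ is pseudodifferential of order $2s$; see \cite{Taylor} for the calculus used here. The IMS localization formula reads
$$R:=\sum_j\chi_jP\chi_j-P=-\frac12\sum_j[\chi_j,[\chi_j,P]].$$
Thus $R$ is symmetric and of order $2s-2$, and
\begin{equation}\label{IMS1}
\sum_j\|\chi_jw\|^2\leq\|w\|^2+C\|w\|_{H^{s-1}}^2\qquad\text{for all }w\in H^s .
\end{equation}
The kernel of $P$ is smooth off the diagonal, and the $\chi_j$ are locally constant near $\supp(1-\zeta)$. So $(1-\zeta)R$ has a smooth kernel, and so does $R-\zeta R\zeta=(1-\zeta)R+\zeta R(1-\zeta)$. Hence
\begin{equation}\label{IMS2}
\sum_j\|\chi_jf\|^2\leq\|f\|^2+C\|\zeta f\|_{H^{s-1}}^2+C\|f\|_1^2 .
\end{equation}
The constants in this proof depend on the model partition, and hence on $\rho$ and $\kappa$. They do not change if the partition is rotated.

\textbf{Step 2. Choice of a rotation.} Let $D$ be the infimum of $\|g\|$ over all $g\in H^s$ that agree with $f$ outside some union of $J$ balls of radius $\sigma$. Choose such a $g$, with balls centered at $x_1,\dots,x_J$, so that $\|g\|\leq D+\|f\|_1$.

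Let $Q\in SO(d+1)$ be distributed by Haar measure. The probability that some $x_j$ lies in $QZ_{3\sigma}$ is at most $J\omega<\frac12$. The mean of $\int_{QZ_\sigma}|g|^q\ud\mu$ is at most $\omega\|g\|_q^q$. By Markov's inequality, there is a $Q$ such that no $x_j$ lies in $QZ_{3\sigma}$ and the last integral is at most $2\omega\|g\|_q^q$. We rotate $Z$, $\chi_j$ and $\zeta$ by this $Q$ and keep their names. Then
\begin{equation}\label{good}
f=g\ \text{ on }Z_{2\sigma},\qquad\int_{Z_\sigma}|f|^q\ud\mu\leq2\omega\|g\|_q^q .
\end{equation}

\textbf{Step 3. The pieces control $g$.} Let $\tilde\phi_j$ be given by \eqref{tail}. Since $f=\sum_j\chi_j(a_j\phi_j+w_j)$, the function $\sum_j\chi_j(a_j\tilde\phi_j+w_j)$ is a competitor in the definition of $D$. By \eqref{tail} and \eqref{dec2} with $\ell=1$,
$$\|\chi_ja_j\tilde\phi_j\|\leq C\|a_j\phi_j\|_1\leq\|w_j\|+C\|f\|_1 .$$
By \eqref{IMS1}, \eqref{ehrling} and \eqref{dec2},
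$$\|\chi_jw_j\|\leq\|w_j\|+C\|w_j\|_{H^{s-1}}\leq2\|w_j\|+C\|f\|_1 .$$
Hence $D\leq3\sqrt J\,W+C\|f\|_1$, and
\begin{equation}\label{gbound}
\|g\|^2\leq18J\,W^2+C\|f\|_1^2 .
\end{equation}
It is essential that the factor $18J$ does not depend on $\sigma$.

The function $1-\sum_j\chi_j^q$ takes values in $[0,1]$ and vanishes outside $Z_\sigma$. By \eqref{good} and the Sobolev inequality, the left side of \eqref{part2} is at most $(2\omega)^\theta S^{-1}\|g\|^2$. So \eqref{part2} follows from \eqref{gbound} and \eqref{sigma}. Finally, $\zeta f=\zeta g$, so \eqref{ehrling} gives, for every $\delta>0$,
$$\|\zeta f\|_{H^{s-1}}\leq\delta\|\zeta g\|+C_\delta\|\zeta f\|_1\leq C\delta\|g\|+C_\delta\|f\|_1 .$$
For small $\delta$, this estimate together with \eqref{IMS2} and \eqref{gbound} proves \eqref{part1}.
\end{proof}

\subsection{Proof of the inequality}

\begin{proposition}\label{prop:main}
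Let $\V$ be admissible and satisfy $(H_\beta)$ for some $\beta\geq\theta$. Let $1\leq\ell<q$ be such that
\begin{equation}\label{cond}
M(t)^\beta\leq C\|\phi_{t,y}\|_\ell^2\qquad\text{for all }0<t\leq1 .
\end{equation}
Then there is $B$ such that \eqref{sphere} holds for all $f\in H^s(\Sp^d)$ satisfying \eqref{Vmoments}.
\end{proposition}

By \eqref{Ll} and \eqref{M}, condition \eqref{cond} holds if
\begin{equation}\label{cond2}
d\geq3\ \text{ and }\ d\Big(\frac1\ell-\frac1q\Big)\leq\beta,\qquad\text{or}\qquad d=2\ \text{ and }\ \ell=\frac q2 .
\end{equation}

\begin{proof}
Normalize $\|f\|_q=1$. Apply Lemma \ref{lem:partition} with $\rho$ and $\kappa$ to be chosen. Write $f_j=\chi_jf=a_j\phi_j+w_j$ with $\phi_j=\phi_{t_j,y_j}$, and note that $|a_j|\leq1$. Below, $C_1,C_2,C_3$ do not depend on $\rho$, $\kappa$ or $J$.

\textbf{Step 1. An approximate cubature formula.} Put $\nu_j=\|f_j\|_q^q$ for $1\leq j\leq J$, and
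$$\nu_0=1-\sum_{j=1}^J\nu_j=\int_{\Sp^d}\Big(1-\sum_j\chi_j^q\Big)|f|^q\ud\mu\geq0 .$$
Let $z_0\in\Sp^d$ be arbitrary. For $j\geq1$, let $z_j$ minimize $\int|x-z|^2|f_j|^q\ud\mu$ over $z\in\Sp^d$, and call the minimum $v_j$. Then $\int x|f_j|^q\ud\mu$ is parallel to $z_j$, so it is orthogonal to every tangential gradient at $z_j$. For $\psi\in C^2(\Sp^d)$ we have
$$|\psi(x)-\psi(z_j)-\nabla\psi(z_j)\cdot x|\leq C\|\psi\|_{C^2}|x-z_j|^2 .$$
Integrate this against $|f_j|^q$, sum over $j$ and use \eqref{Vmoments}. The vector $\eta=\sum_{j=0}^J\nu_j\Psi(z_j)$ then satisfies
\begin{equation}\label{eta}
|\eta|\leq C_1\Big(\nu_0+\sum_{j=1}^Jv_j\Big).
\end{equation}

\textbf{Step 2. The variances.} Let $z$ be a point of $\supp\chi_j$ nearest to $y_j$. For $x\in\supp\chi_j$ we have both $|x-z|\leq\rho$ and $|x-z|\leq2|x-y_j|$. Therefore
$$v_j\leq\int_{\supp\chi_j}|x-z|^2|a_j\phi_j+w_j|^q\ud\mu\leq2^{q+1}|a_j|^qM(t_j)+2^{q-1}\rho^2\|w_j\|_q^q .$$
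So $|\eta|\leq2^{q+1}C_1(A_1+A_2)$, where
$$A_1=\nu_0+\rho^2\sum_j\|w_j\|_q^q,\qquad A_2=\sum_j|a_j|^qM(t_j).$$
We also have $|\eta|\leq\max|\Psi|$ and $\beta\geq\theta$. Considering the cases $A_1\geq A_2$ and $A_1<A_2$ separately, we get $|\eta|^\beta\leq C_2(A_1^\theta+A_2^\beta)$. Since $\theta<1$ and $q\theta=2$,
$$A_1^\theta\leq\nu_0^\theta+S^{-1}\rho^{2\theta}W^2 .$$
Since $|a_j|\leq1$ and $q\beta\geq2$, condition \eqref{cond} gives $A_2^\beta\leq C_\rho\sum_j\|a_j\phi_j\|_\ell^2$. Thus $(H_\beta)$ yields
\begin{equation}\label{key}
S\Theta_\V\leq S\sum_{j=1}^J\|f_j\|_q^2+C_3\big(\nu_0^\theta+\rho^{2\theta}W^2\big)+C_\rho\sum_j\|a_j\phi_j\|_\ell^2 .
\end{equation}

\textbf{Step 3. Absorption.} By \eqref{dec1} and \eqref{part1},
$$S\sum_{j=1}^J\|f_j\|_q^2\leq\|f\|^2-(c_0-\kappa)W^2+C\|f\|_1^2 .$$
First fix $\rho$ with $C_3\rho^{2\theta}\leq c_0/3$. Then fix $\kappa$ with $(1+C_3)\kappa\leq c_0/3$, and estimate $\nu_0^\theta$ by \eqref{part2}. Finally, \eqref{dec2} with a small $\delta$ bounds the last term in \eqref{key} by $\frac{c_0}3W^2+C\|f\|_\ell^2$. The total coefficient of $W^2$ is now nonpositive. Hence $S\Theta_\V\leq\|f\|^2+B\|f\|_\ell^2$, with $B$ independent of $f$.
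\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Lemma \ref{lem:H}(a) we may take $\beta=\theta$. We have $1<q/2\leq\ell_*<q$ and $d(\frac1{\ell_*}-\frac1q)=\theta$, and $\ell_*=q/2$ when $d=2$. So \eqref{cond2} holds, and Proposition \ref{prop:main} applies.
\end{proof}

\section{Sharp Sobolev trace inequalities under constraints}\label{sec:ball}

In this section $d=n-1$, $\V=\Pm$, and $f=\sum_kf_k$ is the expansion of $f$ in spherical harmonics.

\subsection{Second order Sobolev trace inequality}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $s=\frac12$. Then $\theta=\frac{n-2}{n-1}$, $S=1/c(n)$, and $P_1$ has eigenvalues $k+\frac{n-2}2$. The harmonic extension of $f$ minimizes the Dirichlet energy, and its energy is $\sum_kk\|f_k\|_2^2$. So
$$\int_{\Sp^{n-1}}fP_1f\ud\mu\leq\int_{\Bn}|\nabla u|^2\ud x+\frac{n-2}2\|f\|_2^2 .$$
Moreover,
$$\ell_*=\frac{2(n-1)^2}{(n-2)(n+1)}\leq2\qquad\text{for all }n\geq3 .$$
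The result follows from Theorem \ref{thm:sphere} and H\"older's inequality.
\end{proof}

\subsection{Fourth order Sobolev trace inequality}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Take $s=\frac32$. Then $\theta=\frac{n-4}{n-1}$ and $2S=1/\alpha(n)$. With $\mu_k=k+\frac{n-4}2$, the eigenvalues of $P_3$ are $\mu_k(\mu_k+1)(\mu_k+2)$. We recall the energy identity of \cite{AC}. The biharmonic extension of $f\in H^{3/2}(\Sp^{n-1})$ satisfying \eqref{robin} is
$$u_0=\sum_k\Big(1+\frac{\mu_k}2(1-r^2)\Big)r^kf_k,\qquad\text{and}\qquad\int_{\Bn}(\Delta u_0)^2\ud x=\sum_k2\mu_k^2(\mu_k+2)\|f_k\|_2^2 .$$
Since $u-u_0\in H_0^2(\Bn)$, we have $\int(\Delta u)^2\geq\int(\Delta u_0)^2$. Also $2k(k+n-2)+b_n=2\mu_k(\mu_k+2)$. Therefore
\begin{equation}\label{energy}
\mathcal E(u)\geq\mathcal E(u_0)=2\int_{\Sp^{n-1}}fP_3f\ud\mu .
\end{equation}

(i) Theorem \ref{thm:sphere} and \eqref{energy} give \eqref{four}. If $m\leq3$, then $(H_2)$ holds by Lemma \ref{lem:H}(c). Since $d(\frac12-\frac1q)=\frac32\leq2$, Proposition \ref{prop:main} applies with $\ell=2$.

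(ii) By the Sobolev embedding of $H^1(\Sp^{n-1})$, it suffices to have \eqref{four} for some $\ell\leq\ell_1:=\frac{2(n-1)}{n-3}$. The inequality $\ell_*\leq\ell_1$ is equivalent to $(n-1)(n-3)\leq(n-4)(n+1)$, that is, to $n\geq7$. The case $m\leq3$ is contained in (i). In the nondegenerate case $(H_1)$ holds by Lemma \ref{lem:H}(b). Since $d(\frac1{\ell_1}-\frac1q)=\frac12$, Proposition \ref{prop:main} applies with $\ell=\ell_1$.
\end{proof}

The last argument shows that $(H_{1/2})$ would be enough for $n=5,6$. By the equality in \eqref{energy} and Proposition \ref{prop:lead}, the coefficient of $\mathcal E(u)$ in \eqref{four} is optimal.

\section{Sharpness}\label{sec:sharp}

\subsection{Construction of test functions}

The following lemma allows test functions that contain atoms and satisfy the constraints only approximately.

\begin{lemma}\label{lem:test}
Let $\mathcal R$ be the norm of $L^\ell$ with $1\leq\ell<q$, or of $H^{s'}$ with $s'<s$. Suppose that $A,B\geq0$ and that $A\|f\|_q^2\leq\|f\|^2+B\mathcal R(f)^2$ for all $f\in H^s$ satisfying \eqref{Vmoments}. Then, for all $g\in H^s$ and all finite families $\nu_i\geq0$, $z_i\in\Sp^d$,
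\begin{equation}\label{test}
A\Big(\|g\|_q^q+\sum_i\nu_i\Big)^\theta\leq\|g\|^2+S\sum_i\nu_i^\theta+B\mathcal R(g)^2+C|\eta|^\theta,
\end{equation}
where $\eta=\int\Psi|g|^q\ud\mu+\sum_i\nu_i\Psi(z_i)$.
\end{lemma}

\begin{proof}
By continuity, we may assume that the $z_i$ and the points $\xi_l$ of \eqref{correct} are all distinct. For $|\eta'-\eta|\leq1$ put
$$f_{t,\eta'}=g+\sum_i\nu_i^{1/q}\phi_{t,z_i}+\sum_l\lambda_l(\eta')^{1/q}\phi_{t,\xi_l}.$$
As $t\to0$, each bubble tends to $0$ in $L^q$ outside any neighborhood of its center. Hence, for every continuous $\psi$,
$$\int\psi|f_{t,\eta'}|^q\ud\mu\to\int\psi|g|^q\ud\mu+\sum_i\nu_i\psi(z_i)+\sum_l\lambda_l(\eta')\psi(\xi_l)$$
uniformly in $\eta'$. By \eqref{correct}, the continuous maps $\eta'\mapsto\eta'+\int\Psi|f_{t,\eta'}|^q\ud\mu$ converge uniformly to the constant $\eta$. For small $t$, Brouwer's theorem gives a fixed point $\eta_t$, and $\eta_t\to\eta$.

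The function $f_t=f_{t,\eta_t}$ satisfies \eqref{Vmoments} and converges weakly to $g$ in $H^s$. So $\mathcal R(f_t)\to\mathcal R(g)$. Since $P\phi=S\phi^{q-1}$, the cross terms in $\|f_t\|^2$ tend to zero, and
$$\|f_t\|^2\to\|g\|^2+S\sum_i\nu_i^\theta+S\sum_l\lambda_l(\eta)^\theta .$$
Also $\lim\|f_t\|_q^q\geq\|g\|_q^q+\sum_i\nu_i$. Apply the assumed inequality to $f_t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lead}]
In \eqref{test}, take $g=0$ and a probability measure that annihilates $\V$. This gives $A\leq S\sum_i\nu_i^\theta$, and hence $A\leq S\Theta_\V$.
\end{proof}

\subsection{An example on the remainder term}

In the example, spreading one atom into a bubble makes a cheaper pair of atoms almost admissible.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Choose even integers $j>0$ and $k\geq4$ with
\begin{equation}\label{jk}
\theta k\leq j<\theta(k+1),\qquad j<k .
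\end{equation}
There are such pairs with $k$ arbitrarily large. If $\theta$ is rational, take $j=\theta k$. Otherwise use the density of $2\theta\N$ modulo $2$.

\textbf{Step 1. The constraints.} Let $e(u)=2^{-1/2}(\cos u,\sin u,1)$, and let $\tilde e(v)$ be the unit vector in the direction of
$$e(v)+v^ke''(v)=2^{-1/2}\big((1-v^k)\cos v,\ (1-v^k)\sin v,\ 1\big).$$
There is a polynomial curve $\gamma_0:[-1,1]\to\R^3$ with these properties:
\begin{enumerate}
\item[(a)] $\gamma_0(u)=(1-u^{2k})e(u)+O(|u|^{2k+1})$ and $\gamma_0(\frac12+v)=-\frac12(1+v^{2k})\tilde e(v)+O(|v|^{2k+1})$ as $u,v\to0$;
\item[(b)] for $u\neq0,\frac12$, we have $\frac12<|\gamma_0(u)|<1$ and $\gamma_0(u)\notin\R_+e(0)$;
\item[(c)] every nonzero linear functional changes sign on $\gamma_0([-1,1])$.
\end{enumerate}
To see this, start with two short arcs given by (a) without error terms. Complete them to a smooth curve inside the connected open set described in (b), passing through the vertices of a regular tetrahedron centered at the origin. Write this curve as a polynomial plus $[u(u-\frac12)]^{2k+1}\varphi(u)$ with $\varphi$ continuous, and replace $\varphi$ by a uniformly close polynomial. Properties (a) and (c) persist. Property (b) persists near $0$ and $\frac12$ because of the terms $u^{2k}$, $v^{2k}$ and $e'(0)\perp e(0)$, and elsewhere by compactness.

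Put $\hat\gamma=\gamma_0/|\gamma_0|$. There are $c,\delta>0$ such that
\begin{equation}\label{gap}
|\hat\gamma(\tfrac12+v)+\hat\gamma(u)|\geq c\,v^k\qquad\text{for }|v|\leq\delta,\ u\in[-1,1].
\end{equation}
Indeed, (a) and (b) give $|\hat\gamma(u)-e(0)|\geq c|u|$ and $|\hat\gamma(\frac12+v)+e(0)|\leq C|v|$. This proves \eqref{gap} unless $|u|\leq C'|v|$. In that case the third coordinates of $\tilde e(v)$ and $e(u)$ differ by at least $cv^k$, while the errors in (a) are $O(|v|^{2k+1})$.

For a small $\kappa>0$, define
$$h(u)=(2u)^{2k}(u-\tfrac12)^j,\qquad\gamma=(1-\kappa h)\gamma_0,\qquad\Psi(x)=\gamma(x_1).$$
Let $\V$ be spanned by the components of $\Psi$. It is admissible by (c). The curve $\gamma$ has direction $\hat\gamma$, which does not depend on $\kappa$. If first $\delta$ and then $\kappa$ are small, then $0<|\gamma|\leq1$ and
\begin{equation}\label{size}
|\gamma(u)|\geq\tfrac12\ \text{ for }|u-\tfrac12|\geq\delta,\qquad|\gamma(\tfrac12+v)|\geq\tfrac12(1-2\kappa v^j)\ \text{ for }|v|\leq\delta .
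\end{equation}

\textbf{Step 2. The value of $\Theta_\V$.} Let $F(T)=(1+T^\theta)(1+T)^{-\theta}$, so that $F'>0$ on $(0,1)$. We claim that $\Theta_\V=F(\frac12)$ for small $\kappa$. The relation $\gamma(\frac12)+\frac12\gamma(0)=0$ gives $\Theta_\V\leq F(\frac12)$.

Conversely, let $\sum_i\nu_i\gamma(u_i)=0$, with positive weights scaled so that the largest is $\nu_1=1$. We must show that $X:=\sum_i\nu_i^\theta/(\sum_i\nu_i)^\theta\geq F(\frac12)$. If no weight exceeds half the total, then $X\geq2^{1-\theta}=F(1)$. Otherwise put $T=(\sum_{i\geq2}\nu_i^\theta)^{1/\theta}$. Then $\sum_{i\geq2}\nu_i\leq\min\{T,1\}$, so $X\geq F(\min\{T,1\})$. It thus suffices to prove $T\geq\frac12$.

For $i\geq2$ put $\omega_i=\nu_i|\gamma(u_i)|/|\gamma(u_1)|$. Then
$$\sum_{i\geq2}\omega_i\hat\gamma(u_i)=-\hat\gamma(u_1),\qquad\sum_{i\geq2}\omega_i\geq1,\qquad T^\theta\geq|\gamma(u_1)|^\theta\sum_{i\geq2}\omega_i^\theta .$$
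In particular $T\geq|\gamma(u_1)|$. By \eqref{size}, we may therefore assume $u_1=\frac12+v$ with $|v|\leq\delta$. Let $\omega_2$ be the largest $\omega_i$, and put $\sigma=\sum_{i\geq3}\omega_i$. Since $\hat\gamma$ takes unit values, \eqref{gap} gives
$$\sigma\geq|\hat\gamma(u_1)+\omega_2\hat\gamma(u_2)|\geq\tfrac12|\hat\gamma(u_1)+\hat\gamma(u_2)|\geq\tfrac c2v^k .$$
If $\sigma\geq\omega_2$, then $\sum_{i\geq2}\omega_i^\theta\geq2^{1-\theta}$. If $\sigma<\omega_2$, then concavity gives
$$\sum_{i\geq2}\omega_i^\theta\geq\omega_2^\theta+\sigma^\theta\geq(\omega_2+\sigma)^\theta+(1-\theta)\sigma^\theta\geq1+(1-\theta)\sigma^\theta .$$
Since $j\geq\theta k$, in both cases $\sum_{i\geq2}\omega_i^\theta\geq1+c'v^j$, with $c'>0$ independent of $\kappa$. By \eqref{size},
$$T^\theta\geq2^{-\theta}(1-2\kappa v^j)(1+c'v^j)\geq2^{-\theta}$$
for small $\kappa$. This proves the claim, and we now fix $\kappa$.

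\textbf{Step 3. Spreading one atom.} Let $v\searrow0$, and let $y\in\Sp^d$ have first coordinate $v$. Choose $t$ with $M(t)=2dv^k$. Since $d\geq3$, \eqref{M} gives $t^2\asymp v^k$. The bubble $\phi=\phi_{t,y}$ is radial about $y$, and $\int|x-y|^3\phi^q\ud\mu=O(t^3\log\frac2t)=O(v^{k+1})$. Moreover,
$$\Psi(y)=e(v)+O(v^{2k}),\qquad\Delta\Psi(y)=(1-v^2)\gamma''(v)-dv\,\gamma'(v)=e''(v)+O(v).$$
Taylor's formula gives
$$\int_{\Sp^d}\Psi\phi^q\ud\mu=\Psi(y)+\frac{M(t)}{2d}\Delta\Psi(y)+O(v^{k+1})=\Lambda\tilde e(v)+O(v^{k+1}),$$
where $\Lambda=|e(v)+v^ke''(v)|=1+O(v^k)$. Put
$$T=\frac{1-\kappa h(\frac12+v)}{2\Lambda}=\frac12-\frac\kappa2v^j+O(v^{j+1}).$$

Suppose that \eqref{sphere} holds with a norm $\mathcal R$ as in Lemma \ref{lem:test} in place of $\|\cdot\|_\ell$. Apply that lemma with $A=SF(\frac12)$, with $g=T^{1/q}\phi$, and with one atom of mass $1$ at a point whose first coordinate is $\frac12+v$. By (a) and the choice of $T$, we have $\eta=O(v^{k+1})$. So $|\eta|^\theta=o(v^j)$ by \eqref{jk}, and \eqref{test} becomes
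$$S(1+T)^\theta\big(F(\tfrac12)-F(T)\big)\leq BT^\theta\mathcal R(\phi)^2+o(v^j).$$
The left side is at least $cv^j$. Hence, as $v\to0$,
\begin{equation}\label{lower}
\mathcal R(\phi)^2\geq c\,t^{2j/k}.
\end{equation}

For $\mathcal R=\|\cdot\|_\ell$ we may assume $q/2<\ell<\ell_*$, since increasing $\ell$ weakens \eqref{sphere}. Then $\mathcal R(\phi)^2\asymp t^{2d(1/\ell-1/q)}$ and $d(\frac1\ell-\frac1q)>\theta$. This contradicts \eqref{lower} if $k$ was chosen so large that $\theta(1+\frac1k)<d(\frac1\ell-\frac1q)$.

Finally, let $s=\frac32$ and $d\in\{4,5\}$. Then $\theta\in\{\frac14,\frac25\}$, and we take $j=\theta k$. From $|\nabla\phi|\leq C\phi/(t+|x-y|)$ we get $\|\phi\|_{H^1}^2\leq Ct\log\frac2t$. Since $2\theta<1$, this again contradicts \eqref{lower}.
\end{proof}

\end{document}
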